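\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem*{mainA}{Theorem A}
\newtheorem*{mainB}{Theorem B}
\newtheorem*{mainC}{Theorem C}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\Zee{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\Cee{\mathbb{C}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\cK{\mathcal{K}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cZ{\mathcal{Z}}
\def\fu{\mathfrak{u}}
\def\ov{\overline}
\def\ad{\operatorname{ad}}
\def\Hom{\operatorname{Hom}}
\def\Pic{\operatorname{Pic}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{On the Converse to the Atiyah-Bott Theorem over an Arbitrary Base,
and the Closures of the Strata}
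\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Let $C$ be a smooth complex projective curve of genus $g\ge 1$, let $G$ be a
connected reductive group over $\Cee$, and fix a topological type
$c\in\pi_1(G)$. The Harder-Narasimhan reduction assigns to each $G$-bundle
$\xi$ of this topological type a point $\mu$ of the positive Weyl chamber,
which we call the {\sl type\/} of $\xi$. It is a reduction to a standard
parabolic subgroup $P_\mu$, and it induces a semistable bundle for the Levi
factor $L_\mu$, the {\sl Levi bundle\/} of $\xi$. The bundles of type $\mu$ form
a stratum $\cC_\mu$. The set $\Pi$ of all types carries the Atiyah-Bott
ordering: $\nu\le\mu$ if $\varpi_\alpha(\nu)\le\varpi_\alpha(\mu)$ for every
fundamental weight $\varpi_\alpha$.

Call a function $\tau$ from a variety $S$ to $\Pi$ {\sl semicontinuous\/} if it
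takes finitely many values and every set $\{s:\tau(s)\ge\mu\}$ is Zariski
closed. The theorem of Shatz \cite{Shatz} and Atiyah-Bott \cite{AB} says that
in an algebraic family of bundles the type is semicontinuous. Friedman and
Morgan \cite{FM} proved the following converse. If $\nu\le\mu$, then one can
pass from $\cC_\nu$ to $\cC_\mu$ through a sequence of strata, the closure of
each meeting the next. They asked whether one step is always enough. Holla
\cite[Proposition 3.12]{Holla} showed that it is when $P_\mu$ is a Borel
subgroup and $\alpha(\nu)\ge 2g$ for all simple roots $\alpha$.

These statements concern two strata at a time, and so in effect a base of
dimension one. Our first result is a converse for an arbitrary base and an
arbitrary function.

\begin{mainA}
Let $S$ be an irreducible variety and let $\tau\colon S\to\Pi$ be
semicontinuous. There is a blow-up $\pi\colon S'\to S$ along a nonzero ideal
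with the following property. Every point of $S'$ has a Zariski neighborhood $V$
and a $G$-bundle on $C\times V$ whose restriction to $C\times\{s\}$ has type
$\tau(\pi(s))$ for all $s\in V$.
\end{mainA}

We show by examples that neither the blow-up nor the passage to neighborhoods
can be omitted. If $S$ is a smooth curve, then $\pi$ is an isomorphism, and this
case answers the question of Friedman and Morgan.

We next consider the set $\ov{\cC}_\nu\cap\cC_\mu$ of all bundles of type $\mu$
which deform to type $\nu$. It is shown in \cite{FM} that, for $\nu\le\mu$, this
is all of $\cC_\mu$ if $g=1$, but not always if $g\ge2$. Schieder \cite{Sch}
identified $\ov{\cC}_\nu$ with the set of bundles having a reduction to $P_\nu$
of large enough degree. Such a reduction can be in any position relative to the
Harder-Narasimhan reduction, and we shall see that different positions can give
different components of the intersection.

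Let $I_\mu$ be the set of simple roots with $\alpha(\mu)>0$. For
$\alpha\in I_\mu$, let $r_\alpha$ be the dimension of the $L_\mu$-module
generated by the root space of $\alpha$. For vector bundles, $\alpha(\mu)$ is
the difference of the slopes of two consecutive Harder-Narasimhan quotients, and
$r_\alpha$ is the product of their ranks.

\begin{mainB}
Let $\mu\in\Pi$.
\begin{enumerate}
\item[\rm(i)] There is a nonempty irreducible set $\cK_\mu\subseteq\cC_\mu$
which, for every $\nu\le\mu$, lies in $\ov{\cC}_\nu\cap\cC_\mu$ and in each of
its irreducible components. In particular $\ov{\cC}_\nu\cap\cC_\mu$ is
connected.
\item[\rm(ii)] Suppose that $\nu\le\mu$ and that
\begin{equation}\label{gap}
\alpha(\mu)\ge (g-1)\left(1-\frac1{r_\alpha}\right)
\qquad\text{for all }\alpha\in I_\mu.
\end{equation}
Then $\ov{\cC}_\nu\cap\cC_\mu$ is irreducible. A bundle of type $\mu$ belongs to
it if and only if its Levi bundle has a reduction to $L_\mu\cap P_\nu$ on which
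$\varpi_\alpha$ has degree at least $\varpi_\alpha(\nu)$ for all
$\alpha\in I_\nu$.
\end{enumerate}
\end{mainB}

The bound (\ref{gap}) is sharp. For every $g\ge2$ and every value
$r_\alpha\ge3$, we give an example which misses it by $1/r_\alpha$, the least
possible amount, and in which both conclusions of (ii) fail. We do not classify
the components when (\ref{gap}) fails.

Friedman and Morgan also interpret closure relations by means of the gradient
flow lines of the Yang-Mills functional. We work with an algebraic counterpart
of the space of flow lines. Let $\cF(\mu,\nu)$ be the stack of bundles for the
parabolic subgroup opposite to $P_\mu$ whose associated $L_\mu$-bundle is
semistable of type $\mu$ and whose associated $G$-bundle has type $\nu$. A point
of it gives a family over $\mathbb{A}^1$ which is constant of type $\nu$ away
from $0$ and has type $\mu$ at $0$. The expected dimension of $\cF(\mu,\nu)$ is
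$$\delta=(g-1)(\dim P_\mu+\dim P_\nu-\dim G)+2\rho(\mu-\nu),$$
where $2\rho$ is the sum of the positive roots.

\begin{mainC}
Let $\nu\le\mu$.
\begin{enumerate}
\item[\rm(i)] $\cF(\mu,\nu)$ has a component of dimension $\delta$, at whose
general point the family of all bundles for the opposite parabolic is transverse
to $\cC_\nu$.
\item[\rm(ii)] If $\alpha(\mu)>g-1$ for all $\alpha\in I_\mu$, then
$\cF(\mu,\nu)$ is irreducible.
\item[\rm(iii)] If in addition $g=1$ or $C$ is a general curve, then
$\cF(\mu,\nu)\to\cC_\nu$ is dominant. Thus a general bundle of type $\nu$
degenerates isotrivially to one of type $\mu$.
\end{enumerate}
\end{mainC}

The strict inequality in (ii) cannot be weakened. We do not know whether (iii)
holds for every curve.

The paper is arranged as follows. Section 1 recalls the results we need,
computes the dimension of spaces of pairs of reductions, and deduces that a
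general Borel bundle of suitable degree has a prescribed type. In Section 2 we
combine this with the elementary modifications of \cite{FM} to prove Theorem A.
Theorem B is proved in Section 3 and Theorem C in Section 4. Each of the last
three sections ends with the examples mentioned above.

\section{Preliminaries}

\subsection{Basic notation}

Fix a maximal torus and a Borel subgroup $H\subseteq B$, with simple roots
$\Delta$. The weights $\varpi_\alpha$ are taken to vanish on the center. As in
\cite{FM}, for $I\subseteq\Delta$ we write $P^I=L^IU^I$ for the standard
parabolic subgroup whose Levi factor has simple roots $\Delta-I$, and
$P^I_-=L^IU^I_-$ for its opposite. Thus $P^\Delta=B$ and $P_\mu=P^{I_\mu}$.

For a connected linear algebraic group $M$, let $\cB_M$ be the stack of
$M$-bundles on $C$. It is smooth, of dimension $-\chi(\ad\beta)$ at $\beta$, and
its components are indexed by $\pi_1(M)$. A surjection of groups induces a
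smooth morphism of these stacks. A {\sl general\/} bundle is one in a suitable
dense open subset of a given component. If $M$ acts on $Y$, we put
$\beta(Y)=\beta\times_MY$. All bundles for subgroups of $G$ are assumed to
induce the topological type $c$, and closures of strata are taken in $\cB_G$.

Suppose that $M\subseteq G$ has Levi factor $L^I$. The {\sl Atiyah-Bott point\/}
of an $M$-bundle is the central element $\mu$ of the Lie algebra of $L^I$ such
that, for each character $\psi$, the associated line bundle has degree
$\psi(\mu)$. It need not be dominant. Define $f_\mu\colon\Delta\to\Q$ by
$f_\mu(\alpha)=\varpi_\alpha(\mu)$, and call $f_\mu|I$ the {\sl degree\/} of the
bundle. By \cite[Lemma 2.1.2]{FM}, the degree determines the topological type,
and the degrees which occur are the functions $d\colon I\to\Q$ with
$d(\alpha)\equiv\varpi_\alpha(c)\pmod\Zee$. We call these the {\sl degrees on
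$I$}. If $d$ is a degree on $I$ and $e$ is a degree on $J$, let $d*e$ be the
degree on $I\cup J$ equal to $d$ on $I$ and to $e$ on $J-I$.

\subsection{Known results}

\begin{defn}
Let $e$ be a degree on $J$. We denote by $\cZ^I(J,e)$ the set of $L^I$-bundles
having a reduction to $L^I\cap P^J$ whose degree is at least $e$ on $J$. When
$I=\emptyset$ this is a set of $G$-bundles, and we write $\cZ(J,e)$.
\end{defn}

\begin{proposition}\label{known}
\begin{enumerate}
\item[\rm(i)] Let $d$ be a degree on $I$ with $d\ge e$ on $I\cap J$. The bundles
of degree $d$ in $\cZ^I(J,e)$ form the closure of the image of the stack of
$(L^I\cap P^J)$-bundles of degree $d*e$. In particular they form an irreducible
closed set.
\item[\rm(ii)] For $\mu\in\Pi$, the stratum $\cC_\mu$ is locally closed. It is
isomorphic to the nonempty open substack of $P_\mu$-bundles with Atiyah-Bott
point $\mu$ whose associated $L_\mu$-bundle is semistable. Its closure is
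$\cZ(I_\mu,f_\mu|I_\mu)$.
\item[\rm(iii)] Let $\eta$ be a semistable $L^I$-bundle with Atiyah-Bott point
$\mu$. Each reduction of $\eta$ to $L^I\cap P^J$ has degree at most $f_\mu$. If
the connected center of $L^I$ acts on an $L^I$-module $V$ by a character
$\gamma$, then $\eta(V)$ is semistable of slope $\gamma(\mu)$.
\item[\rm(iv)] Let $\beta$ be a bundle for $P^I$ or $P^I_-$, with associated
$L^I$-bundle $\eta$. There is a family of such bundles over $\mathbb{A}^1$ whose
fiber is $\beta$ away from $0$ and is induced from $\eta$ at $0$.
\end{enumerate}
\end{proposition}

Part (i) follows from the properness of Drinfeld's compactification, the density
of its open stratum, and the description of its boundary, all applied to the
group $L^I$. See \cite[Section 1]{BG} and, for arbitrary reductive groups,
\cite[Sections 6 and 7]{Sch}. Part (ii) is contained in
\cite[Theorem 2.3.3]{Sch}. Part (iii) is the definition of semistability
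together with \cite{RR}. For (iv), one conjugates by $\lambda(t)^{\pm1}$, where
$\lambda$ is a central cocharacter of $L^I$ with $\alpha(\lambda)>0$ for all
$\alpha\in I$.

We shall also use the action of this $\lambda$ on a flag variety $X=G/P^J$. Each
component $F$ of its fixed locus is an orbit of $L^I$, and contains a unique
point fixed by $B\cap L^I$. The $P^I$-orbits are the sets $U^IF$, and the fibers
of the limit map $U^IF\to F$, $x\mapsto\lim_{t\to0}\lambda(t)x$, are
$U^I$-orbits.

\subsection{Pairs of reductions}

Let $P$ and $Q$ be parabolic subgroups and let $X=G/Q$. A {\sl pair\/}
$(\beta,s)$ consists of a $P$-bundle $\beta$ and a section $s$ of $\beta(X)$,
that is, a reduction of $\beta\times_PG$ to $Q$. The normal bundle $N_s$ of $s$
is a quotient of $\beta(\mathfrak g)$. The {\sl position\/} of the pair is the
$P$-orbit $O\subseteq X$ such that $s$ lies generically in $\beta(O)$.

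Choose a projective $P$-equivariant resolution $\widetilde O$ of the closure of
$O$. Let $\cP_O$ be the stack of $P$-bundles $\beta$ with a section of
$\beta(\widetilde O)$ lying generically in $\beta(O)$. Since $C$ is a smooth
curve, the points of $\cP_O$ are just the pairs in position $O$. Let $T_s$ be
the normal bundle of the lift of $s$ to $\beta(\widetilde O)$. It is a subsheaf
of $N_s$, and the action gives a generically surjective map $\ad\beta\to T_s$.

\begin{lemma}\label{pairs}
\begin{enumerate}
\item[\rm(i)] $\cP_O$ is smooth, of dimension $\dim_\beta\cB_P+\chi(T_s)$ at
$(\beta,s)$.
\item[\rm(ii)] Suppose that $P=P^I$ and $O=U^IF$ with $F=L^I/R$, and that
$\widetilde O$ has been chosen so that $O\to F$ extends to $\widetilde O$. Then
the resulting morphism $\cP_O\to\cB_R$ is smooth.
\end{enumerate}
\end{lemma}

\begin{proof}
The deformations of a pair are governed by the complex $[\ad\beta\to T_s]$. Its
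obstruction space is the cokernel of $H^1(\ad\beta)\to H^1(T_s)$. This vanishes,
since on a curve a generically surjective map of bundles is surjective on $H^1$.
This gives (i).

In (ii), the map $\widetilde O\to F$ is equivariant and hence smooth. So the
above complex maps termwise onto the corresponding complex for $L^I$ acting on
$F$, which governs $\cB_R$. The kernel is $[\beta(\fu)\to T'_s]$, where $\fu$ is
the Lie algebra of $U^I$ and $T'_s$ comes from the relative tangent bundle of
$\widetilde O\to F$. Since the fibers of $O\to F$ are $U^I$-orbits, this map is
again generically surjective, and the relative obstruction space vanishes.
\end{proof}

Each $\cP_O$ is a countable union of stacks of finite type. We shall use without
comment that an irreducible complex variety is not a countable union of proper
closed subsets.

\subsection{The type of a general parabolic bundle}

For vector bundles the next lemma is a weak form of Lange's conjecture; see
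\cite{RT} for maximal parabolics and \cite{Te,HZ} for results on longer flags.

\begin{lemma}\label{ss}
Let $d$ be a degree on $I$, with Atiyah-Bott point $\mu$, and let $e$ be a
degree on $J$ with $e\le f_\mu$ on $J-I$. Then a general
$(L^I\cap P^J)$-bundle of degree $d*e$ induces a semistable $L^I$-bundle.
\end{lemma}

\begin{proof}
Replace $G$ by $L^I$. This changes each fundamental weight by a rational
character of $L^I$, and replaces $e$ by $e-f_\mu$. So we may assume that
$I=\emptyset$ and $e\le0$.

Let $P=P^J$, let $\kappa$ be the type of the $G$-bundle induced by a general
$P$-bundle of degree $e$, and let $Q=P_\kappa$. The pairs $(\beta,s)$ in which
$s$ is the Harder-Narasimhan reduction and the type is $\kappa$ form an open
subset of each $\cP_O$. Some component of one of these open subsets dominates
the stack of $P$-bundles of degree $e$. On that component $\chi(T_s)\ge0$, by
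Lemma~\ref{pairs}. On the other hand, $N_s$ is filtered by semistable bundles of
negative slope. As $g\ge1$, every nonzero subsheaf of $N_s$ has negative Euler
characteristic. Hence $T_s=0$, and $O$ is a point.

This point is fixed by $B$, so it is the base point of $G/Q$. Therefore
$P\subseteq Q$ and the Harder-Narasimhan reduction is $\beta\times_PQ$. It
follows that $f_\kappa=e\le0$ on $I_\kappa$. But $f_\kappa>0$ on $I_\kappa$,
because $\kappa$ is dominant and the inverse Cartan matrix has nonnegative
entries and positive diagonal. Thus $I_\kappa=\emptyset$.
\end{proof}

\begin{defn}
For $\mu\in\Pi$, let $\fl\mu$ be the largest degree on $\Delta$ which is at most
$f_\mu$. It agrees with $f_\mu$ on $I_\mu$, and $\nu\le\mu$ implies
$\fl\nu\le\fl\mu$.
\end{defn}

\begin{corollary}\label{floor}
A general $B$-bundle of degree $\fl\mu$ induces a $G$-bundle of type $\mu$.
\end{corollary}

\begin{proof}
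The induced $P_\mu$-bundle has Atiyah-Bott point $\mu$. Its $L_\mu$-bundle is
induced from a general $(B\cap L_\mu)$-bundle of degree $\fl\mu$, and so is
semistable by Lemma~\ref{ss}.
\end{proof}

\section{Families with prescribed types}

\subsection{Elementary modifications}\label{modif}

Let $\beta$ be an $M$-bundle. A {\sl frame\/} at $x\in C$ is a formal coordinate
$z$ together with a formal trivialization of $\beta$ at $x$. Given a frame and
$h\in M(\Cee((z)))$, the {\sl modification\/} of $\beta$ by $h$ is the bundle
which equals $\beta$ away from $x$ and has a new trivialization at $x$, in which
a section $v(z)$ of any associated bundle reads $h(z)v(z)$. The construction
works in families \cite{BL}, and it is undone by $h^{-1}$. For given $h$, the
result depends only on a finite jet of the frame. Since $M$ is connected, the
bundles of a given topological type with such jets at a number of distinct
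points, fixed or varying, form an irreducible stack.

For $\alpha\in\Delta$ and $a\neq0$, consider the following identity in the copy
of $SL(2)$ which maps to $G$ with root $\alpha$:
\begin{equation}\label{matrix}
\begin{pmatrix}1&0\\a/z&1\end{pmatrix}=
\begin{pmatrix}z/a&-1\\1&0\end{pmatrix}
\begin{pmatrix}a/z&1\\0&z/a\end{pmatrix}.
\end{equation}
This is the computation of \cite[Section 5.3]{FM}. We write it as
$u_{\alpha,a}=k_{\alpha,a}b_{\alpha,a}$. The factor $k_{\alpha,a}$ is regular at
$z=0$. So if $\beta$ is a bundle for a standard parabolic $P^J$ with
$\alpha\in J$, then the modification of the induced $G$-bundle by
$u_{\alpha,a}$ is induced from the modification of $\beta$ by $b_{\alpha,a}$.
The latter lowers the degree by one at $\alpha$ and does not change it
elsewhere.

Let $d$ be a degree on $\Delta$, and let $(\alpha_n)_{n\in N}$ be a finite
family of simple roots. For $A\subseteq N$ put
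$$d_A(\alpha)=d(\alpha)-\#\{n\in A:\alpha_n=\alpha\},$$
and let $\kappa_A$ be the type induced by a general $B$-bundle of degree $d_A$.

\begin{proposition}\label{affine}
There are a $G$-bundle $\Xi$ on $C\times\mathbb{A}^N$ and, for each
$A\subseteq N$, a nonzero polynomial $F_A$ in the variables $a_n$, $n\in A$,
with the following property. If $\{n:a_n\ne0\}=A$ and $F_A(a)\neq0$, then
$\Xi_a$ has type $\kappa_A$.
\end{proposition}

\begin{proof}
Fix distinct points $x_n$, $n\in N$, and consider $B$-bundles $\beta$ of degree
$d$ with frames at these points. For each $A$, modifying by $b_{\alpha_n,1}$ at
$x_n$ for all $n\in A$ gives a morphism to the stack of $B$-bundles of degree
$d_A$. It is surjective, since modifications can be undone. By irreducibility we
can choose $\beta$ and its frames so that, for all $A$ at once, the modified
bundle lies in a dense open set on which the type is $\kappa_A$.

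Let $\Xi_a$ be the modification of $\beta\times_BG$ by $u_{\alpha_n,a_n}$ at
every $x_n$. This is defined for all $a\in\mathbb{A}^N$. Over the torus where
$\{n:a_n\neq0\}=A$, it is induced by (\ref{matrix}) from a family of $B$-bundles
of degree $d_A$. At the identity of the torus this family meets the open set
just chosen. So the type is $\kappa_A$ on a nonempty open subset of the torus,
and we take for $F_A$ a nonzero polynomial vanishing on the complement.
\end{proof}

\subsection{Proof of Theorem A}

We shall pull back $\Xi$ by a map to $\mathbb{A}^N$. The difficulty is that the
zeros of $F_A$ may accumulate on a whole smaller coordinate torus. The blow-up
is what allows us to avoid them.

Choose a degree $d$ on $\Delta$ with $d\ge\fl{\tau(s)}$ for all $s$. For
$\alpha\in\Delta$ and an integer $j\ge1$, the set
$$S_{\alpha,j}=\{s\in S:\fl{\tau(s)}(\alpha)>d(\alpha)-j\}$$
is closed, being a finite union of sets $\{\tau\ge\mu\}$. Let $N$ be the finite
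set of those $n=(\alpha,j)$ for which $S_n\neq S$, and put $\alpha_n=\alpha$. If
$A(s)=\{n\in N:s\notin S_n\}$, then $d_{A(s)}=\fl{\tau(s)}$. Hence, by
Corollary~\ref{floor},
\begin{equation}\label{types}
\kappa_{A(s)}=\tau(s).
\end{equation}

Take $\Xi$ and $F_A$ as in Proposition~\ref{affine}, and write
$F_A=\sum_mc_{A,m}a^m$, where $m$ runs over the multi-indices with
$c_{A,m}\ne0$. Let $\mathcal I_n$ be the ideal of $S_n$, and let
$$\mathcal J_A=\sum_m\prod_{n\in A}\mathcal I_n^{m_n},$$
the sum being over the same $m$. All these ideals are nonzero. Let
$\pi\colon S'\to S$ be the blow-up of the product of all the $\mathcal I_n$ and
all the $\mathcal J_A$. Each of them becomes invertible on $S'$.

Fix $s_0\in S'$, and let $\phi_n$ generate $\mathcal I_n\cO_{S'}$ near $s_0$.
The invertible ideal $\mathcal J_A\cO_{S'}$ is generated by the monomials
$\phi^m$, and so near $s_0$ by one of them, say $\phi^{m(A)}$. For
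$t\in(\Cee^*)^N$, put $t\phi=(t_n\phi_n)_{n\in N}$. Then
$$F_A(t\phi)=\phi^{m(A)}\sum_mc_{A,m}\,t^m\,\frac{\phi^m}{\phi^{m(A)}}.$$
The sum on the right is regular at $s_0$. Its value there is a nonzero
polynomial in $t$, because the coefficient of $t^{m(A)}$ is $c_{A,m(A)}$. Choose
$t$ so that these values are nonzero for all $A$. On a neighborhood $V$ of
$s_0$, each $F_A(t\phi)$ is then the product of a unit and a monomial in the
$\phi_n$ with $n\in A$.

Now let $s\in V$ and $A=A(\pi(s))$. The nonzero coordinates of $t\phi(s)$ are
exactly those indexed by $A$, and therefore $F_A(t\phi(s))\neq0$. By
Proposition~\ref{affine} and (\ref{types}), the pullback of $\Xi$ by
$t\phi\colon V\to\mathbb{A}^N$ has type $\tau(\pi(s))$ at $s$. \qed

\subsection{Two examples}

The blow-up is necessary. Let $\nu<\mu$, and let $S$ be smooth of dimension
greater than the codimension of $\cC_\mu$. Let $\tau$ equal $\mu$ at one point
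and $\nu$ elsewhere. As $\cC_\mu$ and $\cB_G$ are smooth, each component of the
preimage of $\cC_\mu$ in any family has codimension at most that of $\cC_\mu$.
So $\tau$ is not realized on any neighborhood of the point.

The passage to neighborhoods is also necessary. Let $G=SL(2)$ and let $C$ be
nonhyperelliptic of genus at least three. We identify an unstable type with the
degree of the destabilizing line subbundle. Let $\Sigma\subset\mathbb P^4$ be a
hyperplane, and let $\ell_2,\ell_3$ be disjoint lines in $\Sigma$. Put $\tau=1$
outside $\Sigma$, $\tau=2$ on $\Sigma-\ell_3$, and $\tau=3$ on $\ell_3$.

\begin{proposition}
There is no proper birational morphism $\pi\colon S'\to\mathbb P^4$ for which
$\tau\circ\pi$ is realized by a bundle $E$ on all of $C\times S'$.
\end{proposition}

\begin{proof}
Suppose otherwise. We may replace $S'$ by any further modification. By the
properness of the Quot scheme, we may thus assume that $S'$ is smooth and
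projective and that the generic destabilizing subbundle extends to a map
$\mathcal L\to E$ from a line bundle, nonzero on each $C\times\{s\}$. Let $W$ be
the zero scheme of the corresponding section of $E'=E\otimes\mathcal L^{-1}$.

If $E_s$ has type $m$, then $\mathcal L_s$, which has degree one, maps into its
destabilizing subbundle. So $W_s$ is a divisor of degree $m-1$ on $C$. Thus $W$
is finite over $S'$ with image $\pi^{-1}(\Sigma)$. It therefore has codimension
two and represents $c_2(E')$. Its pushforward $D$ to $S'$ is an effective
divisor, and $\deg\pi_*D>0$. Let $D'$ be the class of $\det E'$ on
$\{x\}\times S'$, for some $x\in C$.

Let $Y_m=\pi^{-1}(\ell_m)$, for $m=2,3$. The fibers of $\pi$ are connected.
Moreover $R^1\pi_*\Zee=0$, by the exponential sequence and the vanishing of
$R^1\pi_*\cO$. Hence $Y_m$ is connected and $H^1(Y_m;\Zee)=0$, so that every
morphism from $Y_m$ to an abelian variety is constant. Both $C$ and its
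symmetric square embed in the Jacobian. Consequently $W_s$ is a fixed divisor
$\mathfrak d$ of degree $m-1$ for all $s\in Y_m$.

If $\Gamma$ is a smooth projective curve mapping to $Y_m$, it follows that
$\cO(\mathfrak d\times\Gamma)$ is a subbundle of the pullback of $E'$ to
$C\times\Gamma$. Computing $c_2$ gives $D\cdot\Gamma=(m-1)D'\cdot\Gamma$. The
class $\pi^*[\ell_m]$ is represented by a one-cycle supported on $Y_m$. So the
projection formula gives
$$\deg\pi_*D=(m-1)\deg\pi_*D'\qquad\text{for $m=2$ and $m=3$}.$$
Thus $\deg\pi_*D=0$, a contradiction.
\end{proof}

\section{The closure of a stratum along a higher stratum}

\subsection{A set common to all components}

\begin{defn}
For $\mu\in\Pi$, let $\cK_\mu$ be the set of bundles $\eta\times_{L_\mu}G$,
where $\eta$ is semistable with Atiyah-Bott point $\mu$ and lies in
$\cZ^{I_\mu}(\Delta,\fl\mu)$.
\end{defn}

\begin{proof}[Proof of Theorem B\,(i)]
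Write $I=I_\mu$, $P=LU=P_\mu$ and $Q=P_\nu$. By Proposition~\ref{known}(i) and
Lemma~\ref{ss}, $\cK_\mu$ is irreducible and nonempty. It lies in $\cC_\mu$. It
also lies in $\ov\cC_\nu$, because $\fl\mu\ge f_\nu$ on $I_\nu$.

Let $Y$ be an irreducible component of $\ov\cC_\nu\cap\cC_\mu$, and view
$\cC_\mu$ as an open substack of $\cB_P$. For each $P$-orbit $O$ in $G/Q$, choose
$\widetilde O$ as in Lemma~\ref{pairs}(ii), by resolving the closure of the
graph of $O\to F$. Consider the open subset of $\cP_O$ where $\beta\in\cC_\mu$
and $s$ has degree at least $f_\nu$. The images of the components of these open
subsets lie in $\ov\cC_\nu\cap\cC_\mu$ and cover it. So one such component
$\mathcal N$ has its image dense in $Y$.

Write $F=L/R$ with $R=L\cap P^{J}$ standard and $J\cap I=\emptyset$. By
Lemma~\ref{pairs}(ii), $\mathcal N$ maps onto a dense open subset of a component
of $\cB_R$, say the one whose degree on $J$ is $e$. Hence the Levi bundles
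$\eta=\beta/U$ of the points of $\mathcal N$ are dense among the bundles in
$\cZ^I(J,e)$ with Atiyah-Bott point $\mu$. For each of them,
$\eta\times_LG\in Y$, by Proposition~\ref{known}(iv) and because $Y$ is closed
in $\cC_\mu$. It follows that $\eta\times_LG\in Y$ for every semistable
$\eta\in\cZ^I(J,e)$ with Atiyah-Bott point $\mu$.

Finally, $e$ is the degree of a reduction of a semistable bundle. So
$e\le f_\mu$, and hence $e\le\fl\mu$, on $J$. Thus
$\cZ^I(\Delta,\fl\mu)\subseteq\cZ^I(J,e)$, and $\cK_\mu\subseteq Y$.
\end{proof}

\subsection{Moving a reduction into standard position}

Let $P^I=LU$, let $Z$ be the connected center of $L$, and let
$\fu=\bigoplus_\gamma\fu_\gamma$ be the decomposition of the Lie algebra of $U$
into weight spaces for $Z$. We write $\eta\otimes\zeta$ for the twist of an
$L$-bundle $\eta$ by a $Z$-bundle $\zeta$.

\begin{proposition}\label{move}
Let $\eta$ be an $L$-bundle. Suppose that, for every $\gamma$, every nonzero
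quotient bundle of $\eta(\fu_\gamma)$ contains an invertible subsheaf of degree
zero. If $\eta\times_LG\in\cZ(J,e)$, then $\eta\in\cZ^I(J,e)$.
\end{proposition}

\begin{proof}
Let $X=G/P^J$. The cocharacter $\lambda$ of $Z$ acts on $\eta(X)$. Given a
section $s$, form $\lim_{t\to\infty}\lambda(t)s$ at the generic point of $C$ and
extend it over $C$. The result is a section $s_\infty$ of $\eta(F)$, for some
component $F$ of the fixed locus of $\lambda$.

The degree of $s_\infty$ is at least that of $s$. Indeed, let $\alpha\in J$ and
let $V$ be an irreducible $G$-module of highest weight $n\varpi_\alpha$, $n>0$.
Then $s$ defines a line subbundle of $\eta(V)$, whose degree is $n$ times the
degree of $s$ at $\alpha$. The bundle $\eta(V)$ is the direct sum of its weight
spaces for $\lambda$. The line subbundle defined by $s_\infty$ is the saturation
of the highest nonzero projection of the one defined by $s$, so its degree is no
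smaller.

Embed $X$ equivariantly in the projective space of a $G$-module, and let $w(F)$
be the weight of $\lambda$ on the lines belonging to $F$. By what we have shown,
there is an $F$ such that $\eta(F)$ has a section $s$ of degree at least $e$.
Choose one with $w(F)$ maximal. Since $Z$ acts trivially on every fixed
component, twisting $\eta$ by a $Z$-bundle of degree zero changes neither the
sections of the bundles $\eta(F)$ nor their degrees. Let $y\in F$ be the point
fixed by $B\cap L$. If $U$ fixes $y$, then so does $B$. In that case $y$ is the
base point, $F=L/(L\cap P^J)$, and we are done.

Suppose that $U$ does not fix $y$. Let $R\subseteq L$ be the stabilizer of $y$,
and let $\mathfrak a=\bigoplus\mathfrak a_\gamma$ be its stabilizer in $\fu$.
Choose $\gamma$ with $\mathfrak a_\gamma\ne\fu_\gamma$ and with
$\gamma(\lambda)$ as large as possible. Then all iterated brackets of elements
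of $\fu_\gamma$ lie in $\mathfrak a$. So $v\mapsto\exp(v)y$ defines an
$R$-equivariant morphism
$$\epsilon\colon\fu_\gamma/\mathfrak a_\gamma\to X,$$
and $\epsilon(v)\neq y$ for $v\neq0$. If $\tilde y$ is a vector representing
$y$, then $\epsilon(v)$ is represented by $\tilde y$ plus terms of higher
weight, which do not all vanish when $v\ne0$. For such $v$, the point
$\lim_{t\to\infty}\lambda(t)\epsilon(v)$ lies in a fixed component $F'$ with
$w(F')>w(F)$.

The section $s$ is a reduction $\eta_R$ of $\eta$ to $R$, and
$\eta_R(\fu_\gamma/\mathfrak a_\gamma)$ is a nonzero quotient of
$\eta(\fu_\gamma)$. As $\gamma$ is a nontrivial character of $Z$, it maps the
$Z$-bundles of degree zero onto $\Pic^0C$. By the hypothesis, after twisting
$\eta$ we may therefore assume that this quotient has a nonzero section $v$. The
sections $\epsilon(tv)$ of $\eta(X)$, for $t\in\Cee$, form a connected family
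containing $s$, and so all have the degree of $s$. Then $\epsilon(v)_\infty$ is
a section of degree at least $e$ of some $\eta(F')$ with $w(F')>w(F)$. This
contradicts the choice of $F$.
\end{proof}

To verify the hypothesis we use the theorem of Mukai and Sakai \cite{MS}: a
vector bundle $E$ of rank $r$ has a line subbundle $\ell$ with
$\deg E-r\deg\ell\le(r-1)g$. If $\deg E\ge(r-1)(g-1)$, this forces
$\deg\ell>-1$. Hence:

\begin{lemma}\label{mukai}
A vector bundle of rank $r\ge1$ and slope at least $(g-1)(1-1/r)$ contains an
invertible subsheaf of degree zero. \qed
\end{lemma}

\begin{proof}[Proof of Theorem B\,(ii)]
Let $I=I_\mu$, $J=I_\nu$ and $e=f_\nu|J$. Let $\xi\in\cC_\mu$ have
Harder-Narasimhan reduction $\beta$ and Levi bundle $\eta$. A reduction of
$\eta$ to $L\cap P^J$ is the same as a reduction of $\beta$ to $P^{I\cup J}$. So
if $\eta\in\cZ^I(J,e)$, then $\xi\in\cZ(J,e)=\ov\cC_\nu$.

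Conversely, let $\xi\in\ov\cC_\nu$. By Proposition~\ref{known}(iv),
$\eta\times_LG\in\cZ(J,e)$. The $L$-modules $\fu_\gamma$ are irreducible, and
the $\fu_\alpha$ with $\alpha\in I$, which have dimension $r_\alpha$, generate
$\fu$ as a Lie algebra \cite{ABS}. Hence each $\fu_\gamma$ is a quotient of a
tensor product $\fu_{\alpha_1}\otimes\dots\otimes\fu_{\alpha_k}$ with
$\alpha_i\in I$. By (\ref{gap}),
$$\gamma(\mu)\ge(g-1)\sum_i\Bigl(1-\frac1{r_{\alpha_i}}\Bigr)
\ge(g-1)\Bigl(1-\prod_i\frac1{r_{\alpha_i}}\Bigr)
\ge(g-1)\Bigl(1-\frac1{\dim\fu_\gamma}\Bigr).$$
As $\eta(\fu_\gamma)$ is semistable of slope $\gamma(\mu)$, Lemma~\ref{mukai}
applies to each of its nonzero quotient bundles. Proposition~\ref{move} now
gives $\eta\in\cZ^I(J,e)$.

Thus $\ov\cC_\nu\cap\cC_\mu$ is the preimage of $\cZ^I(J,e)$ in $\cC_\mu$. The
morphism $\cB_{P^I}\to\cB_L$ is open, so taking preimages commutes with taking
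closures. By Proposition~\ref{known}(i), the intersection is therefore an open
subset of the closure of the image of the stack of $P^{I\cup J}$-bundles of
degree $(f_\mu|I)*e$. It is nonempty by Part (i), and hence irreducible.
\end{proof}

\begin{remark}
For arbitrary $\mu$, let $K=\{\alpha\in I_\mu:\alpha(\mu)\ge g-1\}$, and let
$\eta'$ be the $L^K$-bundle induced by the Harder-Narasimhan reduction of
$\xi\in\cC_\mu$. The bundles $\eta'(\fu_\gamma)$ attached to $P^K$ are filtered
by semistable bundles of slope at least $g-1$. The same proof then shows that
$\xi\in\ov\cC_\nu$ if and only if $\eta'\in\cZ^K(I_\nu,f_\nu|I_\nu)$. So for
vector bundles, the extension across a slope gap of at least $g-1$ never affects
which strata a bundle deforms to.
\end{remark}

\subsection{An example}

Let $g\ge2$, $n\ge3$ and $G=GL(n+2)$, and put $m=(n-1)(g-1)-1>0$. Let $\mu$ be
the type of a bundle $E$ whose Harder-Narasimhan quotients $E_0,E_1,E_2$ have
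ranks $1,n,1$ and degrees $2g,m,0$. Both numbers $r_\alpha$ equal $n$. The first
slope gap satisfies (\ref{gap}), and the second is $(g-1)(1-1/n)-1/n$. Let
$\nu\le\mu$ be the type with quotients of ranks $2,n$ and degrees $2g,m$.

Subsheaves of $E/E_0$ have slope less than $g$. So a subbundle of $E$ of rank
two and degree at least $2g$ contains $E_0$. Hence $E\in\ov\cC_\nu$ if and only
if $E/E_0$ has a line subbundle of nonnegative degree. Such a subbundle either
lies in $E_1$ or maps isomorphically to $E_2$. Therefore
$\ov\cC_\nu\cap\cC_\mu$ is the union of the two closed sets
$$Y_1=\{E_1\text{ has a line subbundle of degree}\ge0\},\qquad
Y_2=\{\Hom(E_2,E/E_0)\neq0\}.$$
Here $Y_1$ is the set described in Theorem B\,(ii).

Consider extensions $0\to\ell\to E_1\to W\to0$ with $\ell$ a line bundle of
degree zero. Since $\chi(\ell^{-1}\otimes W)=-1$, they form a stack of dimension
one less than the stack of all $E_1$. By Proposition~\ref{known}(i), for general
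$E_1$ the bundle $E_0\oplus E_1\oplus E_2$ lies in $Y_2$ but not in $Y_1$.

Next let $E_1$ be a general extension of this kind, which is semistable by
Lemma~\ref{ss}, and let $E_2$ be general. Specializing $E_1$ to a sum of general
line bundles of degrees at most $g-1$ shows that $\Hom(E_2,E_1)=0$. Then
$\operatorname{Ext}^1(E_2,E_1)$ has dimension $g$, and a nonsplit extension
gives a bundle in $Y_1$ but not in $Y_2$. So both conclusions of
Theorem B\,(ii) fail.

\section{Isotrivial degenerations}

\subsection{Pairs in open position}

We now apply Lemma~\ref{pairs} to the groups $P_-=P^I_-$ and $Q=P^J$. Let
$O=P_-Q/Q$ be the open orbit in $X=G/Q$, and take $\widetilde O=X$. When $I=J$,
the stack $\cP_O$ is the open part of the Zastava space studied in \cite{BFGM}.

\begin{proposition}\label{open}
Let $d$ and $e$ be degrees on $I$ and $J$, with Atiyah-Bott points $\mu$ and
$\nu$, not necessarily dominant. Suppose that $f_\nu\le f_\mu$. Then the pairs
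$(\beta,s)\in\cP_O$ in which $\beta$ has degree $d$ and $s$ has degree $e$ form
a nonempty irreducible stack. For a general such pair, the $L^I$-bundle of
$\beta$ is induced from a general $(L^I\cap Q)$-bundle of degree $d*e$. Both
this $L^I$-bundle and the $L^J$-bundle of $s$ are semistable.
\end{proposition}

\begin{proof}
The $P_-$-orbits of codimension one in $X$ are the orbits $O_\alpha$ of the
points $s_\alpha Q$, where $\alpha\in I\cap J$ and $s_\alpha$ is the simple
reflection. We claim that a general point of any component of $\cP_O$ has a
section which meets the complement of $O$ only in the $O_\alpha$, and meets them
transversally. Indeed, fix $x\in C$. The map
$H^1(\ad\beta(-2x))\to H^1(N_s(-2x))$ is surjective, so the morphism sending a
pair to its restriction to the subscheme $2x$ is smooth. Among first order jets
in $X$, those based on an orbit of codimension at least two, or tangent to some
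$O_\alpha$, have codimension at least two. As $x$ varies in a curve, the claim
follows.

The curve $z\mapsto k_{\alpha,1}(z)Q$ is the one-dimensional Schubert cell
through $s_\alpha Q$. It is transverse to $O_\alpha$ at $z=0$ and lies in $O$
for $z\neq0$. Thus $(p,z)\mapsto p\,k_{\alpha,1}(z)Q$ is a smooth morphism
$P_-\times\mathbb A^1\to X$, and formal arcs lift along it. So if $s$ meets
$O_\alpha$ transversally at $x$, there is a frame of $\beta$ at $x$ in which
$$s(z)=k_{\alpha,1}(z)Q=u_{\alpha,1}(z)Q.$$
Note that $u_{\alpha,1}$ takes values in $U^I_-$. Modifying $\beta$ by
$u_{\alpha,1}^{-1}$ at all such points gives a pair whose section lies in $O$
everywhere. This is the same as a bundle $\sigma$ for $M=P_-\cap Q$, a connected
group with Levi factor $L^{I\cup J}$.

Conversely, start from any $M$-bundle $\sigma$ with frames at distinct points,
$n_\alpha$ of them for each $\alpha\in I\cap J$. Modifying $\sigma\times_MP_-$
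by the corresponding $u_{\alpha,1}$ gives a pair $(\beta,s)\in\cP_O$. The
$L^I$-bundle of $\beta$ is induced from $\sigma$. By Section~\ref{modif}, the
degree of $s$ is that of $\sigma$ on $J$, lowered by $n_\alpha$ at each
$\alpha\in I\cap J$. So the pair has degrees $d$ and $e$ exactly when $\sigma$
has degree $d*e$ and $n_\alpha=d(\alpha)-e(\alpha)$. These numbers are
nonnegative integers. The data therefore form a nonempty irreducible stack,
whose image is dense in the stack of pairs in question. This proves the first
assertion.

The map $M\to L^I\cap Q$ is surjective, which gives the second assertion.
Lemma~\ref{ss} then shows that the general $L^I$-bundle is semistable. Finally,
take $-\Delta$ as the set of simple roots. This exchanges the roles of $P_-$ and
$Q$, and replaces $f_\mu,f_\nu$ by $-f_\mu,-f_\nu$. Since $-f_\mu\le-f_\nu$, the
same argument shows that the general $L^J$-bundle is semistable.
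\end{proof}

\subsection{Proof of Theorem C}

Let $I=I_\mu$ and $J=I_\nu$, and let $\fu$ be the Lie algebra of $U^I$. By
Proposition~\ref{known}(ii), $\cF(\mu,\nu)$ is the stack of pairs $(\beta,s)$
with Atiyah-Bott points $\mu$ and $\nu$ whose $L^I$-bundle and $L^J$-bundle are
semistable. The normal space to $\cC_\nu$ is $H^1(N_s)$, and $H^0(N_s)=0$.
Riemann-Roch gives
$$\dim_\beta\cB_{P_-}+\chi(N_s)=\delta.$$

Let $\cF^\circ\subseteq\cF(\mu,\nu)$ be the open substack of pairs in open
position. It is nonempty and irreducible by Proposition~\ref{open}, and smooth
of dimension $\delta$ by Lemma~\ref{pairs}. At its points
$H^1(\ad\beta)\to H^1(N_s)$ is surjective, which is the transversality claimed.
This proves (i).

Now suppose that $\alpha(\mu)>g-1$ for all $\alpha\in I$. The bundle
$\beta(\mathfrak g/\mathfrak p_-)$ is filtered by the semistable bundles
$\eta(\fu_\gamma)$, where $\eta=\beta/U^I_-$, and their slopes exceed $g-1$. So
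each of its nonzero quotient bundles has positive Euler characteristic. Let
$(\beta,s)$ be in a position which is not open, and let $\widehat T_s$ be the
saturation of $T_s$ in $N_s$. Then $N_s/\widehat T_s$ is such a quotient, and so
$$\chi(T_s)\le\chi(\widehat T_s)<\chi(N_s).$$
By Lemma~\ref{pairs}, the complement of $\cF^\circ$ has dimension less than
$\delta$. But $\cF(\mu,\nu)$ is locally cut out in $\cB_{P_-}$ by $-\chi(N_s)$
equations, so each of its components has dimension at least $\delta$. Hence
$\cF^\circ$ is dense, proving (ii).

For (iii), it suffices to find one $(L^I\cap Q)$-bundle $\sigma$ of degree
$(f_\mu|I)*(f_\nu|J)$ with $H^1(\sigma(\fu))=0$. For then, by semicontinuity and
Proposition~\ref{open}, $H^1(\beta(\mathfrak g/\mathfrak p_-))=0$ at a general
point of $\cF^\circ$. At such a point $\cB_{P_-}\to\cB_G$ is smooth, and hence so
is its base change $\cF(\mu,\nu)\to\cC_\nu$.

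On any curve $C_0$ of genus one, Lemma~\ref{ss} gives a bundle $\sigma_0$ of this
degree whose $L^I$-bundle is semistable. Then $\sigma_0(\fu)$ is a sum of
semistable bundles of slope greater than $g-1$. So for distinct points
$x_1,\dots,x_{g-1}$,
$$H^1\bigl(C_0;\sigma_0(\fu)(-x_1-\dots-x_{g-1})\bigr)=0.$$
If $g=1$ we are done. Otherwise attach a curve $C_i$ of genus one at each $x_i$.
On $C_i$ take the bundle $\sigma_i$ induced from a general $H$-bundle of degree
zero, so that $H^1(C_i;\sigma_i(\fu))=0$. Gluing gives a bundle $\sigma$ on a
nodal curve of genus $g$, with an exact sequence
$$0\to\sigma_0(\fu)(-x_1-\dots-x_{g-1})\to\sigma(\fu)\to
\bigoplus_{i\ge1}\sigma_i(\fu)\to0.$$
Thus $H^1(\sigma(\fu))=0$. The stack of nodal curves with a bundle is smooth
over the stack of nodal curves, since the obstructions lie in an $H^2$. So the
required bundle exists on a nonempty open set of smooth curves of genus $g$.
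\qed

\subsection{An example}

Let $g\ge2$ and $G=GL(3)$, and take $\mu=(g-1,0,-g)$ and
$\nu=(0,-\frac12,-\frac12)$. The values $\alpha(\mu)$ are $g-1$ and $g$, and
$\delta=8g-7$. A $P_-$-bundle with Atiyah-Bott point $\mu$ is a flag
$F_1\subset F_2\subset E$ whose successive quotients have degrees $-g,0,g-1$.
Consider the extensions
$$0\to\ell\oplus\ell'\to E\to\ell''\to0$$
of line bundles with $\deg\ell=-g$, $\deg\ell'=0$ and $\deg\ell''=g-1$, and put
$F_1=\ell$, $F_2=\ell\oplus\ell'$. They form a stack of dimension
$$3(g-1)+(3g-2)+(2g-2)=8g-7.$$
For a general such extension $E/\ell'$ is semistable, by Lemma~\ref{ss}. Then
$E$ has type $\nu$ with destabilizing subbundle $\ell'$, and the extension is
recovered from the flag. As $\ell'\subset F_2$, the position is not open. So the
complement of $\cF^\circ$ has dimension at least $\delta$, and $\cF(\mu,\nu)$ is
reducible. Thus Theorem C\,(ii) fails if $\alpha(\mu)=g-1$ is allowed.

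\end{document}
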